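\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eg{\widehat{g}}
\def\Forb{\mathrm{Forb}}
\def\tw{\mathrm{tw}}
\def\df#1{\emph{#1}}
\def\SS{\mathbb{S}}
\def\NN{\mathbb{N}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\bd{\partial}

\begin{document}

\begin{frontmatter}

\title{Excluded minors for surfaces have linear treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal excluded minors for a surface of Euler genus $k$, and the graphs that are critical for Euler genus $k$, are shown to have treewidth $O(k)$. For orientable surfaces this is best possible. It is also shown that the orientable surface of genus $g$ has at least $2^{4g^2}$ excluded minors when $g$ is large. Some of them contain $\Omega(\sqrt g)$ nested contractible cycles in every embedding of genus $g+1$. Thus the logarithmic bound on nested cycles that underlies recent work on excluded minors fails for orientable surfaces.
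\end{abstract}

\end{frontmatter}

\section{Introduction}

By a theorem of Robertson and Seymour~\cite{RS}, every surface $\SS$ has only finitely many \df{obstructions}, that is, minor-minimal graphs that do not embed in $\SS$. The set $\Forb(\SS)$ of these graphs has been determined only for the sphere and the projective plane~\cite{Arch,GHW}. More than 17,000 obstructions have been found for the torus~\cite{MW}. Mohar and \v{S}koda~\cite{MS} found the 668 obstructions of connectivity two for the Klein bottle, and they described the parts from which critical graphs of connectivity two are built for arbitrary Euler genus.

When the genus is large, lists are out of reach and one asks about structure instead. The first question is how large the treewidth of an obstruction can be, since the known proofs of finiteness pass through such a bound~\cite{Sey,Tho,MT}. For a surface of Euler genus $k$, Seymour~\cite{Sey} proved the bound $O(k^3)$. Recently, Houdaigoui and Kawarabayashi gave the bounds $O(k\log k)$ for the treewidth~\cite{HK1} and $k^{2+o(1)}$ for the order~\cite{HK2}.

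In this paper we prove that every obstruction for a surface of Euler genus $k$ has treewidth less than $9000(k+2)$. The same holds for the graphs that are critical for Euler genus $k$ (Theorem~\ref{th-main}). The orientable surface $\SS_g$ has obstructions of treewidth at least $g$, so the largest treewidth in $\Forb(\SS_g)$ is $\Theta(g)$. No effort is made to optimize constants.

For orientable surfaces the gain is more than a logarithm. The approach of~\cite{HK1,HK2} rests on the assertion that an obstruction has only $O(\log k)$ disjoint nested contractible cycles in an embedding of Euler genus at most $k+2$. In Sect.~\ref{sc-orientable} we show that this is false for orientable surfaces. The arguments of those papers therefore do not cover this case, and they are not used here. The counterexamples are the minor-minimal projective graphs of given face-width. That these are obstructions for orientable surfaces follows from~\cite{FHRR} and is not new; see also~\cite{Ran}. Counting them shows that $\SS_g$ has at least $2^{4g^2}$ obstructions for large $g$.

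The proof of the upper bound goes as follows. Embed an obstruction $G$ of large treewidth in a slightly larger surface. Among the subsurfaces that contain the highly connected part of $G$, choose one, $Q$, that minimizes the number of boundary vertices plus a constant times the topological complexity. Delete an edge $e$ of $Q$ and embed $G-e$ in the original surface. The two embeddings agree on a large connected subgraph $K$, and the boundary of $Q$ is linked to $K$ by disjoint paths. If $K$ carries the homology of $Q$, then $Q$ can be redrawn along $K$ and these paths at no cost. Otherwise one handle is needed for each missing homology class. The main step is to route the paths around so many places where the two embeddings disagree that deleting these places pays for the handles. The boundary vertices never have to be paid for, and no crosscaps are needed.

Two ingredients are standard. Local planarity is used as in~\cite{Tho}, and Lemma~\ref{lm-core} uses the tree--cotree decomposition of~\cite{Epp}. We do not determine the largest order of a graph in $\Forb(\SS_g)$. The examples in Sect.~\ref{sc-orientable} have $\Theta(g^2)$ edges, and whether this is the maximum is left open.

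\section{Preliminaries}
\label{sc-preliminaries}

Graphs are finite and simple, and homology is taken modulo 2. The nonorientable surface of Euler genus $k$ is denoted by $\NN_k$. A compact connected surface $S$ with $b$ boundary circles has Euler genus $\eg(S)=2-\chi(S)-b$. An \df{embedding} $\Pi$ of a graph is a rotation system with a signature, and $\eg(\Pi)$ is the sum of the Euler genera of its components. We use the following basic facts (see~\cite{MT}).
\begin{enumerate}[label=(E\arabic*)]
\item The Euler genera of the restrictions of $\Pi$ to vertex-disjoint subgraphs add up to at most $\eg(\Pi)$. Inserting an edge increases the Euler genus by at most 2.
\item If $\Pi$ is induced by a drawing in a surface $\SS$, then the connected sum of the surfaces determined by the components of $\Pi$ is a connected summand of $\SS$. A graph with an embedding of Euler genus less than $k$ embeds in $\NN_k$.
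\end{enumerate}
A graph is \df{critical for Euler genus $k$} if it is minor-minimal among the graphs with no embedding of Euler genus at most $k$. Critical graphs and obstructions have minimum degree at least 3.

A \df{bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge. Its \df{order} is the least size of a vertex set that meets all its members.

\begin{theorem}[Seymour and Thomas~\cite{ST}]
\label{th-bramble}
A graph of treewidth at least $w$ has a bramble of order greater than $w$.
\end{theorem}

Let $H$ be a graph drawn in a surface $\Sigma$. We picture each vertex as a closed disc and each edge as a thin band. The faces are the components of what remains. A curve is \df{normal} if it avoids the edges, is transverse to the boundaries of the vertices, and does not lie inside one vertex. Its \df{length} is half the number of its crossings with these boundaries. For a closed curve, or a curve with ends in faces, this is the number of passages through vertices.

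The \df{distance} between two faces is the least length of a normal curve joining them. The distance of a vertex $v$ from a face $f$ is one more than the least distance from $f$ of a face incident with $v$.

For a face $f$, let $B(f)$ be the set of vertices at distance at most 2 from $f$. Let $W(f)$ be the union of these vertices and of all edges and faces incident with them. It is the closure of a face of $H-B(f)$, and the faces of $H$ that it contains are those at distance at most 2 from $f$. If a boundary circle of $W(f)$ bounds a disc $D\supseteq W(f)$, we call $D$ a \df{cap} with \df{centre} $f$. Deleting the vertices and edges that lie in $D$ gives a graph $H-D$, in which the interior of $D$ is a face.

\begin{lemma}
\label{lm-arcs}
Consider disjoint arcs in a cap $D$ whose ends lie on $\bd D$ and not on edges. They can be redrawn in $D$, with the same ends, as disjoint normal arcs, each passing through at most four vertices of $D$.
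\end{lemma}

\begin{proof}
Join the centre to all the ends by a tree of shortest normal curves. Each root path passes through at most two vertices of $D$. A regular neighborhood of the tree is a disc in which the ends have the same cyclic order as on $\bd D$. Draw the arcs in this disc, along the paths of the tree.
\end{proof}

\section{Regions with terminals}
\label{sc-regions}

A \df{region} of $H$ is a compact connected subsurface $S\subseteq\Sigma$ whose boundary is nonempty and consists of normal curves. If a construction produces a boundary circle inside a single vertex, we fill it. The \df{perimeter} $p(S)=p_H(S)$ is the total length of $\bd S$. The \df{complexity} of $S$ is $t(S)=2\eg(S)+b-1$, where $b$ is the number of boundary circles.

The graph $H[S]$ consists of the edges that lie in $S$. Its vertices are the components of the intersections of $S$ with the vertices of $H$. A \df{terminal} is a vertex of $H[S]$ that meets $\bd S$ and is incident with an edge of $H[S]$. There are at most $p(S)$ terminals. A vertex of $H[S]$ that misses $\bd S$ is an entire vertex of $H$, and all its edges lie in $S$.

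We write $P\Subset S$ if $P$ is a region in the interior of $S$. The closures of the components of $S\setminus P$ are the \df{outer parts} of $P$. For an outer part $Y$ with $a$ boundary circles on $\bd P$ and $b$ on $\bd S$, put
$$j(Y)=\eg(Y)+a-1+\max\{b-1,0\}.$$
Note that $-\chi(Y)\le j(Y)$. Moreover, $j(Y)=0$ if and only if $Y$ is a disc or a \df{collar}, that is, an annulus with $a=b=1$. Let $j_S(P)$ be the sum of the numbers $j(Y)$. To \df{fill} $P$ is to add to it the outer parts that are discs. This preserves $j_S(P)$ and does not increase $p(P)$.

\begin{lemma}
\label{lm-j}
Let $P\Subset S$ and $j=j_S(P)$.
\begin{enumerate}[label=\rm(\roman*)]
\item The image of $H_1(P)$ in $H_1(S)$ has codimension $j$. In particular, $j\le t(S)$, and $j$ does not increase when $P$ is enlarged.
\item $\chi(P)-\chi(S)\le j$.
\item $t(S)-t(P)\le 3j$. If no outer part is a disc, then $t(S)-t(P)\ge j$.
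\end{enumerate}
\end{lemma}

\begin{proof}
Since $P$ is connected, the codimension in (i) is $\dim H_1(S,P)$. By excision, each outer part $Y$ contributes $j(Y)$ to it. Statement (ii) follows from $\chi(S)=\chi(P)+\sum\chi(Y)$. Finally, $Y$ contributes $\eg(Y)+2(a-1)$ to $\eg(S)-\eg(P)$, and so it contributes $2\eg(Y)+3a+b-4$ to $t(S)-t(P)$. This is at most $3j(Y)$, and it is at least $j(Y)$ unless $Y$ is a disc.
\end{proof}

Let $\F$ be a family of regions and let $c>0$. A region $S$ is \df{$c$-tight} for $\F$ if every $P\in\F$ with $P\Subset S$ satisfies
\begin{equation}
\label{eq-tight}
p(P)\ge p(S)+c\,j_S(P),
\end{equation}
and the inequality is strict whenever an outer part other than a disc contains an edge.

\begin{lemma}
\label{lm-tight}
Suppose that filling a member of $\F$ inside another member always gives a member of $\F$. Choose $S\in\F$ with $p(S)+c\,t(S)$ minimum and, subject to this, with the fewest edges. Then $S$ is $c$-tight for $\F$.
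\end{lemma}

\begin{proof}
Suppose that $P\in\F$, $P\Subset S$, and $p(P)\le p(S)+c\,j_S(P)$. Let $P^+$ be obtained by filling $P$. By Lemma~\ref{lm-j}(iii), $p(P^+)+c\,t(P^+)\le p(S)+c\,t(S)$. Hence equality holds throughout, and $P^+$ contains all edges of $S$.
\end{proof}

For the rest of this section, $K$ is a connected subgraph of $H$ that lies in the interior of $S$. When we say that a region contains $K$, we mean that its interior does. The next lemma turns a vertex cut into a region.

\begin{lemma}
\label{lm-cut}
Let $X$ be a set of vertices of $H[S]-V(K)$ that separates $K$ from the terminals. Then there is a region $P\Subset S$ that contains $K$, satisfies $p(P)\le|X|+j_S(P)$, and is disjoint from every vertex of $H[S]-X$ that meets $\bd S$.
\end{lemma}

\begin{proof}
Let $C$ be the component of $H[S]-X$ containing $K$. In each neighbor $x\in X$ of $C$, draw a star that joins an interior point of $x$ to the edges coming from $C$. Take a regular neighborhood of $C$, of the edges incident with $C$, and of these stars. Fill it, and call the result $R$. No outer part of $R$ has positive Euler characteristic, so $\chi(R)\ge\chi(S)$. A vertex outside $X$ that meets $\bd S$ lies in an outer part that is not a disc.

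Suppose that $\bd R$ passes $s_x\ge1$ times through $x$. Cut $R$ along $s_x-1$ arcs inside the neighborhood of the star, so that $R\cap x$ falls into $s_x$ wedges. Every wedge is attached to $C$. Doing this for all such $x$ therefore gives a region $P$, and
$$p(P)=\sum s_x\le|X|+\sum(s_x-1)=|X|+\chi(P)-\chi(R)\le|X|+j_S(P)$$
by Lemma~\ref{lm-j}(ii).
\end{proof}

The boundary of a region may cross a deleted cap many times for free. The next lemma bounds the cost of putting the caps back.

\begin{lemma}
\label{lm-restore}
Let $H'$ be obtained from $H$ by deleting disjoint caps that lie in the interior of $S$ and miss $K$. Let $P'\Subset S$ be a region of $H'$ containing $K$. Then there is a region $P\Subset S$ of $H$ containing $K$ with the following properties, where $m$ is the number of these caps whose boundary meets $\bd P$.
\begin{enumerate}[label=\rm(\roman*)]
\item $j_S(P)\ge j_S(P')$, and no outer part of $P$ is a disc.
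\item $p_H(P)\le p_{H'}(P')+8(m+j_S(P))$.
\item A vertex of $H[S]$ that meets $\bd S$ and is disjoint from $P'$ is disjoint from $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $P=P'$. Call a cap $D$ \df{active} if $\bd D$ meets $\bd P$. In each active cap, shrink $P\cap D$ to thin strips along $P\cap\bd D$, and keep only the component of $P$ containing $K$. Now $D\setminus P$ is a disc for each active cap $D$. It meets $\bd D$ in \df{segments}, and there are as many segments as arcs of $\bd P$ in $D$. A \df{piece} is a component of what remains of the outer parts when the interiors of the active caps are removed.

Apply the following operations as long as possible.
\begin{itemize}
\item Fill $P$.
\item If a piece is a disc and contains exactly one segment, add it to $P$ together with a thin strip along that segment.
\end{itemize}
Neither operation changes $j_S(P)$ or increases $p_{H'}(P)$, and neither adds a piece that meets $\bd S$. So (i) and (iii) hold at the end, and no circle of $\bd P$ lies inside a cap.

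Consider an outer part $Y$ that meets $m_Y\ge1$ active caps and contains $a_Y$ segments. A piece of $Y$ has Euler characteristic at most half the number of its segments. Hence
$$\chi(Y)\le m_Y+\tfrac12a_Y-a_Y,\qquad\text{and so}\qquad a_Y\le2(m_Y+j(Y)).$$
Thus $\bd P$ has at most $2(m+j_S(P))$ arcs in the caps. Slide their ends off the deleted edges and redraw them by Lemma~\ref{lm-arcs}. This isotopy makes $P$ a region of $H$ and gives (ii).
\end{proof}

A \df{linkage} of $S$ is a family of paths in $H[S]$, one from each terminal to $K$. The paths meet $K$ only in their last vertices and are disjoint outside $K$. We say that $S$ is \df{$c$-tight around $K$} if it is $c$-tight for the family of all regions containing $K$.

\begin{lemma}
\label{lm-link}
Let $S$ be $c$-tight around $K$, where $c\ge18$, and let $e$ be an edge with no end in $K$.
\begin{enumerate}[label=\rm(\roman*)]
\item $S$ has a linkage that avoids $e$.
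\item Let $D$ be a cap in the interior of $S$ that misses $K$. Suppose that $S$ has no linkage that avoids $e$ and lies in $H-D$. Then there is a region $P\Subset S$ containing $K$ such that $p(P)\le p(S)+8$, all outer parts of $P$ are collars, and $\bd P$ meets $\bd D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H'=H$ in (i) and $H'=H-D$ in (ii), and suppose that the linkage does not exist. By Menger's theorem, $K$ is separated from the terminals in $H'[S]-e$ by a set $X$ that is disjoint from $K$ and is smaller than the set of terminals of $H[S]$. Let $u\notin X$ be a terminal of $H[S]$. If $e$ belongs to $H'[S]$, add to $X$ an end of $e$ different from $u$. Now $X$ separates $K$ from the terminals in $H'[S]$, and $|X|\le p(S)$.

Lemmas~\ref{lm-cut} and~\ref{lm-restore} give a region $P\Subset S$ of $H$ that contains $K$, misses $u$, and satisfies
$$p(P)\le p(S)+9j_S(P)+8m,$$
where $m\le1$ is as in Lemma~\ref{lm-restore}. By~(\ref{eq-tight}), $j_S(P)=0$, so all outer parts are collars. One of them contains $u$, and hence an edge. Thus $p(P)>p(S)$, which forces $m=1$. This is a contradiction in case (i), and it is the desired conclusion in case (ii).
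\end{proof}

\section{Brambles and cores}
\label{sc-cores}

Let $\B$ be a bramble in a connected graph $H$ that is 2-cell embedded in $\Sigma$. A region is \df{big} if its interior contains a member of $\B$. Suppose that some normal closed curves have total length less than the order of $\B$. Then some members of $\B$ avoid these curves, and all such members lie in the same component of their complement.

The vertices near a few faces need not be enclosed by short curves, because faces and degrees may be large. Nevertheless, one component of the rest of the graph still locates the bramble.

\begin{lemma}
\label{lm-core}
Let $h=\eg(\Sigma)$, let $Z$ be a set of $m\ge1$ faces, and let $U$ be the set of vertices at distance at most $5$ from $Z$. If $\kappa\ge2$ and $\B$ has order greater than $\kappa+10(m+h)+30$, then $H-U$ has a component $K$ such that every region that contains $K$ and has perimeter at most $\kappa$ is big.
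\end{lemma}

\begin{proof}
In this proof we regard vertices as points. Draw a graph $\Lambda$ with a node at each vertex of $U$, a node in each face incident with $U$, and an edge through each angle at a vertex of $U$. Call the faces of $\Lambda$ \df{cells}. The part of $H-U$ and of $E(H)$ that lies in a cell is either one component of $H-U$ with its incident edges, or a single edge with both ends in $U$.

Let $F$ be a breadth-first spanning forest of $\Lambda$ rooted at $Z$. For $a\in E(\Lambda)\setminus E(F)$, let $X_a$ be the set of vertices of $U$ on the paths of $F$ from the ends of $a$ to their roots. Then $|X_a|\le10$. Since $F$ does not separate $\Sigma$, the duals of the edges outside $F$ contain a spanning tree $T$ on the cells. By Euler's formula, at most $m+h-1$ edges belong neither to $F$ nor to $T$. Let $X_0$ be the union of the sets $X_a$ over these \df{leftover} edges.

An edge $a$ of $T$ divides the cells into two classes. Their common boundary is an even subgraph of $\Lambda$ whose edges outside $F$ are $a$ and some leftover edges. Hence it meets $H$ only in $X_0\cup X_a$. The members of $\B$ that avoid $X_0\cup X_a$ therefore all lie in the interior of the same side. Direct $a$ towards that side. Let $\varphi$ be a sink of $T$, and let $K$ be the component of $H-U$ in $\varphi$, if there is one.

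Suppose that $K$ does not exist or does not have the required property. Then there is a set $X$ of at most $\kappa$ vertices such that the members of $\B$ avoiding $X$ avoid the open cell $\varphi$. Indeed, take the two ends of the edge in $\varphi$, or the vertices on the boundary of a region that violates the property.

Add edges to $\Lambda$ inside $\varphi$ that cut $\varphi$ into discs with at most three sides. In $T$, replace $\varphi$ by a spanning tree on these discs. There are still at most $m+h-1$ leftover edges; enlarge $X_0$ accordingly. Direct the new edges of $T$ as before, using only members of $\B$ that avoid $X$. The old edges still point towards $\varphi$, so one of the new discs $\tau$ is a sink.

Some member of $\B$ avoids $X$, $X_0$, the corners of $\tau$, and the sets $X_a$ of the at most three edges of $T$ at $\tau$. This member lies in the interior of $\tau$, which contradicts the choice of $X$.
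\end{proof}

\section{Excluded minors for a general surface}
\label{sc-general}

In this section, $G$ is either an obstruction for a surface of Euler genus $k$ or a critical graph for Euler genus $k$. In the first case the given surface is called \df{admissible}, and in the second case all surfaces of Euler genus at most $k$ are. Thus every proper minor of $G$ embeds in an admissible surface, and $G$ does not.

We assume that $\tw(G)\ge9000(k+2)$ and work towards a contradiction. By Theorem~\ref{th-bramble}, a component $G_0$ of $G$ has a bramble of order greater than $9000(k+2)$. By (E1), $G_0$ has a 2-cell embedding in a surface $\Sigma$ of Euler genus $h\le k+2$. If $G$ is an obstruction for an orientable surface, we take $\Sigma$ to be orientable. Faces and distances refer to this embedding.

Removing a small disc from a face gives a big region of perimeter 0 and complexity $2h$. So Lemma~\ref{lm-tight} gives a big region $Q$ that is $400$-tight for the family of big regions and satisfies
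\begin{equation}
\label{eq-Q}
p(Q)+400\,t(Q)\le\kappa:=800(k+2).
\end{equation}
Fix an edge $e$ in $Q$. Draw $G-e$ in an admissible surface $\SS$, and let $\Pi'$ be the induced embedding.

A \df{short curve} is a simple closed normal curve of length at most 4 in the interior of $Q$.

\begin{lemma}
\label{lm-short}
Every short curve separates $Q$. One of its sides is big, and the other, its \df{small side}, is a disc or a collar.
\end{lemma}

\begin{proof}
Remove thin neighborhoods of the curve and of $\bd Q$ from $Q$. One component $P$ of the rest is big, and $p(P)\le p(Q)+8$. By~(\ref{eq-tight}), $j_Q(P)=0$. So the outer part containing the curve is a disc or a collar.
\end{proof}

Suppose that the small side of some short curve is a collar at a circle $\beta$ of $\bd Q$. For each such $\beta$, choose such a curve $\gamma_\beta$ whose small side $A_\beta$ meets as many faces as possible. Let $Z_0$ be the set of faces met by $\bd Q$ or by one of the curves $\gamma_\beta$. Since $Q$ has at most $t(Q)+1$ boundary circles,
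$$|Z_0|\le p(Q)+5(t(Q)+1)\le\kappa+5.$$
A face is \df{remote} if it lies in $Q$, lies outside all the collars $A_\beta$, and has distance at least 3 from $Z_0$. If $f$ is remote, then $W(f)$ lies in the interior of $Q$ and misses these collars.

\begin{lemma}
\label{lm-caps}
Let $f$ be a remote face.
\begin{enumerate}[label=\rm(\roman*)]
\item The small side of every short curve in $W(f)$ is a disc.
\item The face $f$ is the centre of a cap $D(f)$ in the interior of $Q$. Every point of $D(f)\setminus W(f)$ lies in the small side of a short curve contained in $W(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a short curve $\gamma\subseteq W(f)$ has a collar $A$ at $\beta$ as its small side. Since $\gamma$ misses $A_\beta$, we have $A_\beta\subseteq A$. But $A$ meets a face in $W(f)$ and $A_\beta$ does not. This contradicts the choice of $\gamma_\beta$ and proves (i).

Draw a graph with a node in each vertex and each face of $W(f)$, and an edge through each angle at a vertex of $B(f)$. It carries the fundamental group of $W(f)$. The fundamental cycles of a breadth-first tree rooted at $f$ are short curves. By (i), every closed curve in $W(f)$ is therefore contractible in $Q$. So each boundary circle of $W(f)$ bounds a disc in $Q$. Since $Q$ has nonempty boundary, one of these discs contains $W(f)$. This is $D(f)$.

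A point of $D(f)\setminus W(f)$ is surrounded an odd number of times by some closed curve in $W(f)$, and hence by one of the fundamental cycles. By (i), it lies in the small side of that cycle.
\end{proof}

A remote face $f$ is \df{bad} if $e$ has an end in $B(f)$, or if the restriction of $\Pi'$ to $G[B(f)]$ has positive Euler genus.

\begin{lemma}
\label{lm-facial}
A remote face $f$ that is not bad is bounded by a cycle, and this cycle is facial in $\Pi'$.
\end{lemma}

\begin{proof}
A simple closed normal curve in $W(f)$ of length at most 2 bounds a disc. We claim that this disc contains either no edge, or exactly one edge, joining two distinct vertices on the curve. Otherwise, replace the part of $G$ in the disc by a single edge if it joins two such vertices, and delete it if it does not. This gives a proper minor of $G$, and any embedding of that minor extends to $G$.

Let $f'$ be a face sharing a vertex with $f$, possibly $f$ itself. If $f'$ had two angles at one vertex, there would be a curve of length 1 with edges on both sides. So $f'$ is bounded by a cycle. Let $C$ be the cycle bounding $f$.

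If $f'\ne f$ contains two vertices $u,v$ of $C$, the claim shows that $uv$ is an edge of both faces. Since $G$ is simple and has minimum degree at least 3, it follows that $C$ has no chord and that $f'$ meets $C$ in one vertex or one edge. The rest of the boundary of $f'$ is a path.

As we go around $f$, consecutive paths of this kind intersect. Their union is a connected subgraph of $G[B(f)]-V(C)$ that contains all neighbors of $C$. Since $\Pi'$ is planar on $G[B(f)]$, all edges leave $C$ on the same side. So $C$ is facial in $\Pi'$.
\end{proof}

Let $Z$ be a maximal set of bad faces at pairwise distance at least 5. The sets $W(z)$, $z\in Z$, are disjoint, and at most one of them contains $e$. By (E1), $|Z|\le k+1$. Any two of the caps $D(z)$ are nested or disjoint. Let $\D$ be the set of maximal ones.

Let $U$ be the set of vertices at distance at most 5 from $Z_0\cup Z$. Since
$$\kappa+10(|Z_0|+|Z|+h)+30\le8820(k+2)+70\le9000(k+2),$$
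Lemma~\ref{lm-core} gives a component $K$ of $G_0-U$ such that every region containing $K$ of perimeter at most $\kappa$ is big.

\begin{lemma}
\label{lm-K}
The graph $K$ lies in the interior of $Q$ and misses the collars $A_\beta$ and the caps in $\D$. Every face incident with $K$ is facial in $\Pi'$, the edge $e$ has no end in $K$, and $Q$ is $400$-tight around $K$.
\end{lemma}

\begin{proof}
The graph $K$ misses $\bd Q$, the curves $\gamma_\beta$, and the sets $W(z)$. It lies on the big side of $\bd Q$, and on the big side of every short curve that misses it. With Lemma~\ref{lm-caps}(ii), this proves the first statement.

A face incident with $K$ has distance at least 5 from $Z_0\cup Z$. So it is remote, and it is not bad by the maximality of $Z$. Hence $e$ has no end in $K$, and Lemma~\ref{lm-facial} applies.

Finally, let $P\Subset Q$ contain $K$. If $p(P)\le\kappa$, then $P$ is big. Otherwise~(\ref{eq-tight}) holds strictly by~(\ref{eq-Q}) and Lemma~\ref{lm-j}(i).
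\end{proof}

Let $N$ be a regular neighborhood of $K$ and of the edges incident with $K$. It is a region, and we take it thin enough to lie in the interior of each region containing $K$ that occurs below. Put $j=j_Q(N)$.

By Lemma~\ref{lm-link}(i), $Q$ has a linkage avoiding $e$. Choose a maximal subfamily $\D'\subseteq\D$ for which $Q$ has a linkage that avoids $e$ and lies in the graph $H$ obtained from $G_0$ by deleting the caps in $\D'$. Let $m=|\D'|$. Our aim is to show that $m$ is large compared with $j$.

Mark a point in the centre of each cap in $\D'$. Consider the regions of $H$ in the interior of $Q$ that contain $K$ and miss the marked points. Choose one of them, $P$, as in Lemma~\ref{lm-tight} with $c=60$. Then $P$ is $60$-tight around $K$ in $H$. Comparing $P$ with the region obtained from $Q$ by removing $m$ small discs, we get
\begin{equation}
\label{eq-P}
p_H(P)+60\,t(P)\le p(Q)+60(t(Q)+m).
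\end{equation}
Filling a disc lowers the complexity, so we also have:
\begin{enumerate}
\item[$(*)$] Every outer part of $P$ in $Q$ that is a disc contains a marked point.
\end{enumerate}

\begin{lemma}
\label{lm-escape}
Let $x$ be a point of $\bd N$ in a face that is incident with a vertex of $U$. There is a region $P_x\Subset P$ of $H$ containing $K$, and a curve $\eta_x$ in $P$ from $x$ to $\bd P$, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $p_H(P_x)\le p_H(P)+8$;
\item $\eta_x$ meets $N$ only in $x$;
\item the part of $\eta_x$ in $P_x$ is normal in $H$ and has length at most $10$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a normal curve of length at most 5 from $x$ to $\bd Q$, to some $\gamma_\beta$, or to a face in $Z$. It passes only through vertices of $U$, so we may assume that it meets $N$ only in $x$. Follow it until it first reaches $\bd P$, a curve $\gamma_\beta$, or a cap $D\in\D$. Unless stated otherwise, $P_x$ will be a slightly shrunken copy of $P$.

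If the curve reaches $\bd P$, we are done. If it reaches $\gamma_\beta$, let $P_x$ be the component of the shrunken copy of $P$ minus $A_\beta$ that contains $K$. Continue the curve inside $A_\beta$ towards $\beta$ until it meets $\bd P$.

Suppose that the curve reaches $D$. If $D\in\D'$, then $D$ is a face of $H$, and we continue towards its marked point until we meet $\bd P$. If $D\notin\D'$ and $D$ is not in the interior of $P$, then $\bd P$ meets $\bd D$ by $(*)$. We reach $\bd P$ by Lemma~\ref{lm-arcs}.

It remains to treat a cap $D\notin\D'$ in the interior of $P$. We claim that $P$ has no linkage in $H-D$ that avoids $e$. Suppose that it has one, $\mathcal L$. Take a linkage of $Q$ in $H$ that avoids $e$, and follow each of its paths up to its first edge in $P$. That edge starts at a terminal of $H[P]$, and different paths give different terminals. From there, continue along the path of $\mathcal L$. The later vertices of the paths of $\mathcal L$ are entire vertices in the interior of $P$, so they do not lie on the initial segments. We obtain a linkage of $Q$ in $H-D$ that avoids $e$. This contradicts the maximality of $\D'$ and proves the claim.

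Now Lemma~\ref{lm-link}(ii), applied to $P$ and $H$, gives a region $P_x$ satisfying (i). Its outer parts are collars and its boundary meets $\bd D$. Continue the curve through $D$ to $\bd P_x$ by Lemma~\ref{lm-arcs}, and then through a collar to $\bd P$.
\end{proof}

\begin{lemma}
\label{lm-collars}
We have $j_P(N)=0$, and consequently $j_Q(P)=j$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a circle of $\bd N$, and let $Y$ be the outer part of $N$ in $P$ that contains $\lambda$. If $\lambda$ has length 0, it lies in a face whose vertices all belong to $K$. By $(*)$, this face lies in $P$, and so $Y$ is a disc.

Otherwise $\lambda$ passes alternately through faces and through vertices of $U$. Choose a point in each passage through a face, and apply Lemma~\ref{lm-escape} to it. Let $x,x'$ be consecutive chosen points. Let $\eta$ be the curve formed by $\eta_x$, the arc of $\lambda$ from $x$ to $x'$, and $\eta_{x'}$, pushed slightly off $N$.

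Put $P_x$ and $P_{x'}$ in general position. The perimeters of their union and of their intersection add up to $p_H(P_x)+p_H(P_{x'})$. The union has perimeter at least $p_H(P)$, since $P$ is tight. So the intersection has perimeter at most $p_H(P)+16$. The part of $\eta$ in the intersection has length at most 21. Remove a thin neighborhood of $\eta$ from the intersection, and let $R$ be the component containing $N$. Then
$$p_H(R)\le p_H(P)+16+42<p_H(P)+60.$$
By~(\ref{eq-tight}), $j_P(R)=0$. The curve $\eta$ misses $R$ and has its ends on $\bd P$, so it lies in a collar. This collar is contained in $Y$. Thus $\eta$ is homotopic in $Y$, with its ends fixed, to a path in a circle of $\bd P$.

Consecutive curves $\eta$ have a common end, so this circle is the same for all pairs $x,x'$. Concatenating the homotopies shows that $\lambda$ is freely homotopic in $Y$ to a closed curve in another boundary circle of $Y$. This is possible only if $Y$ is an annulus. Hence $Y$ is a collar.

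We conclude that $j_P(N)=0$. The last statement follows from Lemma~\ref{lm-j}(i).
\end{proof}

\begin{lemma}
\label{lm-many}
If $j\ge1$, then $m\ge2j+2$.
\end{lemma}

\begin{proof}
By~(\ref{eq-P}) and Lemmas~\ref{lm-j}(iii) and~\ref{lm-collars}, $p_H(P)\le p(Q)+60(m+3j)$. Lemma~\ref{lm-restore} gives a region $R\Subset Q$ of $G_0$ that contains $K$ and has $j_Q(R)\ge j$. Since $R$ contains $N$, we have $j_Q(R)=j$. As $Q$ is tight around $K$,
$$p(Q)+400j\le p(R)\le p(Q)+60(m+3j)+8(m+j).$$
Thus $68m\ge212j$, and so $m\ge3j+1\ge2j+2$.
\end{proof}

We can now redraw $Q$ in the embedding $\Pi'$.

\begin{theorem}
\label{th-main}
Let $G$ be an obstruction for a surface of Euler genus $k$, or a graph that is critical for Euler genus $k$. Then $\tw(G)<9000(k+2)$.
\end{theorem}

\begin{proof}
Suppose not, and use the notation of this section. Take a linkage of $Q$ in $H$ that avoids $e$. Let $J$ be the union of $K$ and of its paths, and regard each terminal as a point of $\bd Q$.

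We first add to $J$ disjoint arcs in $Q$ with ends on $K$, one at a time, until the resulting graph $J^+$ carries $H_1(Q)$. To find the next arc, take a closed curve whose class is not yet carried. Slide its crossings with the paths and with the earlier arcs into $K$. One of the resulting segments with ends on $K$ gives a new class, and it can be replaced by a simple arc that also does. Exactly $j$ arcs are added.

By Lemma~\ref{lm-j}(i), the outer parts of a neighborhood of $K$ and the arcs are discs and collars. The paths of the linkage run across the collars. Let $Q_1$ be the union of these discs and a regular neighborhood of $J^+$. Then $Q$ is homeomorphic to $Q_1$ by a map that fixes the terminals. Hence $G_0[Q]$ can be drawn in $Q_1$ with each terminal at the end of its path.

Let $G'$ be the subgraph of $G-e$ formed by $J$ and by all edges of $G$ that do not lie in $Q$. These edges meet $J$ only at terminals. By Lemma~\ref{lm-K}, every face incident with $K$ is facial in $\Pi'$. After local changes of orientation, $\Pi'$ and the embedding in $\Sigma$ therefore have the same rotations at the vertices of $K$ and the same signature on its edges.

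Insert the $j$ arcs as new edges into the restriction of $\Pi'$ to $G'$, at the same angles and with the same signs as in $\Sigma$. Call the result $\Pi''$. The boundaries of the discs in $Q_1$ contain no terminals, so they are faces of $\Pi''$. Thus the surface of $\Pi''$ contains a copy of $Q_1$ that meets the edges outside $Q$ only at the terminals. Drawing $G_0[Q]$ in this copy embeds $G$ in the surfaces determined by the components of $\Pi''$.

If $j=0$, then $\Pi''$ is a restriction of $\Pi'$, and $G$ embeds in $\SS$ by (E2). This is a contradiction.

Suppose that $j\ge1$. The graph $G'$ is disjoint from the $m$ sets $B(z)$ with $D(z)\in\D'$. On at least $m-1$ of them, $\Pi'$ has positive Euler genus. By (E1) and Lemma~\ref{lm-many},
$$\eg(\Pi'')\le k-(m-1)+2j\le k-1.$$
If $G$ is an obstruction for an orientable surface, then $\SS$ and $\Sigma$ are both orientable. Since $K$ is connected, their orientations can be chosen to agree along $K$, and so $\Pi''$ is orientable. In every case $G$ embeds in an admissible surface, a contradiction.
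\end{proof}

\begin{corollary}
Every graph of orientable genus $g\ge1$ has a minor of orientable genus $g$ and treewidth less than $18000g$.
\end{corollary}

\begin{proof}
Take a minor that belongs to $\Forb(\SS_{g-1})$.
\end{proof}

\section{Orientable surfaces}
\label{sc-orientable}

In this section we show that Theorem~\ref{th-main} is best possible for orientable surfaces, and we count the examples. The \df{face-width} of an embedding is the least length of a noncontractible closed normal curve. We need four known results.

\begin{theorem}[Fiedler, Huneke, Richter, and Robertson~\cite{FHRR}]
\label{th-fhrr}
A graph embedded in the projective plane with face-width $r\ge3$ has orientable genus $\lfloor r/2\rfloor$. If $r\le2$, its orientable genus is at most $1$.
\end{theorem}

\begin{theorem}[Geelen, Richter, and Salazar~\cite{GRS}]
\label{th-grs}
Let $n\ge t(s+1)$, and let the $n\times n$ grid be embedded in a surface of Euler genus at most $t^2-1$. Then some $s\times s$ subgrid is embedded in a disc bounded by its outer cycle.
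\end{theorem}

\begin{theorem}[Mohar and Robertson~\cite{MR}]
\label{th-mr}
For each surface there is a constant that bounds the number of inequivalent embeddings of face-width at least $3$ of any $3$-connected graph in that surface.
\end{theorem}

\begin{theorem}[Cort\'es K\"uhnast, Dallant, Felsner, and Scheucher~\cite{CDFS}]
\label{th-cdfs}
There are at least $2^{0.2721n^2-O(n\log n)}$ non-isomorphic simple arrangements of $n$ pseudolines in the Euclidean plane.
\end{theorem}

Let $g\ge1$, and let $\A$ be a simple arrangement of $4g+4$ pseudolines in the projective plane. Since the number of pseudolines is even, the cells of $\A$ can be properly colored black and white. Let $G_\A$ be the embedded graph with a vertex in each black cell and an edge through each crossing. It has $\binom{4g+4}{2}$ edges. The following lemma is essentially known (cf.~\cite{FHRR,Ran}), and we include its short proof.

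\begin{lemma}
\label{lm-arrangement}
The graph $G_\A$ is $3$-connected and belongs to $\Forb(\SS_g)$.
\end{lemma}

\begin{proof}
A closed normal curve of length $r$ can be drawn with $2r$ crossings with $\A$. A noncontractible curve crosses every pseudoline. So the face-width is at least $2g+2$, and $G_\A$ does not embed in $\SS_g$ by Theorem~\ref{th-fhrr}.

Let $e$ be the edge through the crossing $x$ of two pseudolines. There is a noncontractible curve that runs alongside one of them, changes sides at $x$, and crosses each of the other $4g+2$ pseudolines once. At $x$ it can be made to pass between the two white cells or between the two black cells. Hence both $G_\A-e$ and $G_\A/e$ have face-width at most $2g+1$, and they embed in $\SS_g$.

An embedded graph of face-width at least 3 has a 3-connected minor of the same face-width \cite[Sect.~5.5]{MT}. For $G_\A$, this minor must be the graph itself.
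\end{proof}

\begin{theorem}
\label{th-orientable}
Let $g\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item The largest treewidth of a graph in $\Forb(\SS_g)$ is at least $g$ and less than $18000(g+1)$.
\item Some graph in $\Forb(\SS_g)$ has $\Omega(\sqrt g)$ disjoint nested contractible cycles in each of its embeddings of Euler genus at most $2g+2$.
\item If $g$ is large enough, then $|\Forb(\SS_g)|\ge2^{4g^2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\A$ consist of $2g+2$ nearly horizontal and $2g+2$ nearly vertical lines in general position. Then $\A$ contains a $(2g+1)\times(2g+1)$ chessboard of cells, and the black cells of this board contain a $g\times g$ grid of $G_\A$. Together with Lemma~\ref{lm-arrangement} and Theorem~\ref{th-main}, this proves (i). Applying Theorem~\ref{th-grs} to this grid with $t=\lceil\sqrt{2g+3}\,\rceil$ gives (ii).

For (iii), add the line at infinity to each of the arrangements of $4g+3$ pseudolines given by Theorem~\ref{th-cdfs}. Each projective arrangement $\A$ arises in at most polynomially many ways. The embedding of $G_\A$ determines $\A$, which is its medial graph. By Lemma~\ref{lm-arrangement} and Theorem~\ref{th-mr}, each graph arises from a bounded number of arrangements. Hence
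$$\log_2|\Forb(\SS_g)|\ge0.2721(4g+3)^2-O(g\log g),$$
which exceeds $4g^2$ when $g$ is large.
\end{proof}

\end{document}
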